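# A short construction of an HI space with strictly singular non-compact diagonal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Argyros, Deliyanni and Tolias constructed a reflexive hereditarily indecomposable space with a basis such that, for every infinite-dimensional subspace, some strictly singular diagonal operator is non-compact on that subspace. The diagonal operators on their space contain $\ell_\infty$. We give a short, self-contained proof of this theorem. We build an algebra of slowly oscillating multipliers into the norming set, so that the operators are bounded by definition. An extremal choice of functionals then gives one estimate, which yields both hereditary indecomposability and non-compactness.

## 1. Introduction

Scalars are real, and *subspace* means closed infinite-dimensional subspace. A Banach space is *hereditarily indecomposable* (HI) if no two of its subspaces form a topological direct sum. An operator is *strictly singular* if it is bounded below on no subspace. It is *diagonal* if every vector of the given basis is an eigenvector.

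**Theorem.** *There is a Banach space $X$ with a normalized bimonotone Schauder basis such that:*

1. *$X$ is reflexive and HI.*
2. *For every subspace $Z$ of $X$ there is a strictly singular diagonal operator on $X$ whose restriction to $Z$ is not compact.*
3. *The space of bounded diagonal operators on $X$ contains an isomorphic copy of $\ell_\infty$.*

*More precisely, for every subspace $Z$ there is a linear map $\lambda\mapsto D_\lambda$ from $\ell_\infty$ into the strictly singular diagonal operators on $X$ such that*
$$\tfrac1{32}\|\lambda\|_\infty\le\|D_\lambda\|\le3\|\lambda\|_\infty$$
*and $D_\lambda|_Z$ is non-compact whenever $\lambda\notin c_0$.*

### Previous work

Gowers and Maurey [GM1] constructed the first HI space. Strictly singular non-compact operators on HI spaces were constructed by Argyros and Felouzis [AF], Androulakis and Schlumprecht [AS], Gasparis [Ga], Tarbard [T], and Manoussakis and Pelczar-Barwacz [MP], among others. Those results do not concern diagonal operators.

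Statements 1–3 are the main theorem of Argyros, Deliyanni and Tolias [ADT1], and we know of no other proof. Their proof has four parts:

- a sharp estimate in a specially tuned mixed Tsirelson space, proved using modified Tsirelson spaces;
- a proof of the HI property through auxiliary spaces and a "basic inequality";
- a second inequality of that type, which gives boundedness of the operators;
- a long tree analysis, showing that a James-type space is finitely block representable in every block subspace, which gives non-compactness.

### What is new

The contribution of this paper is the proof. It uses no auxiliary space, basic inequality, tree analysis, spreading model or finite representability. Our space is defined differently from that of [ADT1], and we do not reprove their auxiliary results about their space.

The main new step is Lemma 4. It produces functionals for which all our multipliers behave almost like scalars. With these functionals the usual cancellation in an alternating sum survives the multipliers, and it has exactly the size needed for non-compactness. In addition, one short induction (Lemma 1) supplies the three upper estimates that the construction needs.

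The framework is classical. The coding is due to Maurey and Rosenthal [MR]. Rapidly increasing sequences, exact vectors and dependent sequences come from [S] and [GM1], in the form developed in [AD] and [AT]. Building operators into the norming set is the method of [GM2], and a norming set closed under pointwise products appears in [ADT2]. Our multipliers are defined by a bound on Chanturia's modulus of variation [C]. The shape of the operators $D_\lambda$, and the idea of testing them on alternating sums, are from [ADT1].

Beyond elementary facts about bases, we use only James's theorem that a space with a shrinking, boundedly complete basis is reflexive [LT, Theorem 1.b.5].

## 2. The space

Let $c_{00}$ be the space of finitely supported sequences, with unit vectors $e_t$ and pairing $f(x)=\sum_t f(t)x(t)$. Sequences are multiplied coordinatewise, and a set is identified with its indicator function.

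*Intervals* are finite, possibly empty, intervals of $\mathbb N$. Sets are *successive*, written $E_1<\dots<E_r$, if every element of $E_k$ precedes every element of $E_l$ whenever $k<l$. Vectors are successive if their supports are. A *block sequence* consists of successive non-zero vectors of $c_{00}$. A *block subspace* is the closed span of an infinite block sequence.

Put
$$m_1=2^8,\qquad m_{j+1}=2^{m_j}.$$

### Multipliers

For a bounded sequence $a$ and an interval $E$, let $\operatorname{osc}_E(a)=\max_{s,t\in E}|a(s)-a(t)|$, with $\operatorname{osc}_\emptyset(a)=0$. Let $[a]\in[0,\infty]$ be the least constant such that
$$\sum_{k=1}^r\operatorname{osc}_{E_k}(a)\le[a]\Big(m_j+\frac r{m_j}\Big)\tag{1}$$
for all $j,r\ge1$ and all intervals $E_1<\dots<E_r$. Where it is finite, $[\,\cdot\,]$ is a seminorm that vanishes on constants and satisfies
$$[ab]\le\|a\|_\infty[b]+[a]\|b\|_\infty .$$
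Hence, for each $m\in\mathbb N$, the set
$$\mathcal M_m=\{a\in\mathbb Q^{\mathbb N}:\ \|a\|_\infty+[a]/m\le1\}$$
contains $\pm1$ and is closed under products. Write $\mathcal M=\mathcal M_1$, and note that $m^{-1}\mathcal M_m\subset\mathcal M$.

### The norming set

The finite sequences of rational vectors of $c_{00}$, including the empty sequence, form a countable set. For each odd $j$, fix an injection $\sigma_j$ from this set into the even integers greater than $j+1$.

Let $K_0=\{qe_t:t\in\mathbb N,\ q\in\mathbb Q,\ |q|\le1\}$. Let $K_1,K_2,\dots$ be the smallest subsets of $c_{00}$ satisfying the following rules, in which $K=\bigcup_{j\ge0}K_j$ and $n=m_{j+1}$.

- **Even $j\ge2$.** If $f_1<\dots<f_n$ belong to $K$, then $m_j^{-1}(f_1+\dots+f_n)\in K_j$.
- **Odd $j$.** Call $f_1<\dots<f_n$ *$j$-special* if $f_k\in K_{\sigma_j(f_1,\dots,f_{k-1})}$ for every $k$. For every such sequence, every interval $E$ and every $a\in\mathcal M$,
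$$m_j^{-1}Ea(f_1+\dots+f_n)\in K_j .$$

Zero terms are allowed. By induction on the construction, each $K_j$ consists of rational vectors of supremum norm at most $1$, and

> each $K_j$ is invariant under multiplication by intervals and by members of $\mathcal M$.

Indeed, for even $j$ one multiplies each $f_k$ separately. For odd $j$ one uses that both the intervals and $\mathcal M$ are closed under products. In particular, for every $j\ge1$, each member of $K_j$ is $m_j^{-1}$ times a sum of $m_{j+1}$ successive members of $K$.

For $x\in c_{00}$ define
$$|x|_j=\sup_{f\in K_j}f(x),\qquad \|x\|=\sup_{j\ge0}|x|_j,\qquad \|x\|_{(N)}=\sup_{E_1<\dots<E_N}\sum_{l=1}^N\|E_lx\|,$$
where the $E_l$ are intervals. Then $|x|_0=\|x\|_\infty$, and $\|x\|_{(N)}$ is at least $\|x\|$ and increases with $N$. Let $X$ be the completion of $(c_{00},\|\cdot\|)$. Since $\|Ex\|\le\|x\|$ for intervals $E$, the sequence $(e_t)$ is a normalized bimonotone basis of $X$.

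The description of $K_j$ gives, for $j\ge1$,
$$|x|_j\le\frac{\|x\|_{\ell_1}}{m_j},\qquad |x|_j\le\frac{\|x\|_{(m_{j+1})}}{m_j},\tag{2}$$
and **the second inequality is an equality for even $j$**. Moreover, for every bounded sequence $a$ with $[a]<\infty$,
$$\|ax\|\le(\|a\|_\infty+[a])\,\|x\|.\tag{3}$$
For rational $a$, this follows by scaling from the invariance of $K$ under $\mathcal M$. A general $a$ can be made rational by adding a sequence $b$ of arbitrarily small $\ell_1$-norm, and $[b]\le\|b\|_{\ell_1}$.

## 3. Upper estimates and reflexivity

Let $x_1<\dots<x_n$ be a block sequence in the unit ball. The letter $I$ always denotes a subinterval of $\{1,\dots,n\}$, and $x_I=\sum_{k\in I}x_k$. For $A,B\ge0$,
$$\|x_I\|\le A+B|I|\ \text{ for all }I\quad\Longrightarrow\quad\|x_I\|_{(N)}\le N(A+2)+B|I|\ \text{ for all }I.\tag{4}$$
To see this, take intervals $E_1<\dots<E_N$. The sets $I_l=\{k\in I:\operatorname{supp}x_k\subset E_l\}$ are disjoint intervals. Each $E_lx_I$ is $x_{I_l}$ plus at most two vectors $E_lx_k$, and these have norm at most $1$.

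**Lemma 1.** *Let $m=m_j$, $n=m_{j+1}$ and $\delta\ge m^{-3}$. Suppose that a block sequence $x_1<\dots<x_n$ in the unit ball satisfies*
$$\|x_I\|\le\max\{3+\delta|I|,\ \tfrac12\|x_I\|_{(m)}\}\quad\text{for all }I.$$
*Then $\|x_1+\dots+x_n\|_{(m)}\le2\delta n$.*

*Proof.* Put $\delta_h=\max\{\delta,2^{-h}\}$. We claim that, for all integers $h\ge0$ and all $I$,
$$\|x_I\|\le3m^h+\delta_h|I|\qquad\text{and}\qquad\|x_I\|_{(m)}\le5m^{h+1}+\delta_h|I|.$$
The first inequality is trivial for $h=0$. For each $h$ the first implies the second, by (4). By the hypothesis, the second implies the first for $h+1$. This proves the claim.

Write $m=2^t$, where $t\ge8$, and take $h=3t$. Then $\delta_h=\delta$. Since $3t^2+4t+3\le2^t$, we have $5m^{h+4}\le2^m=n$. Hence $5m^{h+1}\le\delta n$. ∎

Call a block sequence $x_1<\dots<x_n$ in the unit ball *rapid* if, for each $i\ge1$,
$$|x_k|_i\le\frac1{m_i}+\frac1n\quad\text{for all but at most one }k.$$
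A rapid sequence satisfies
$$|x_I|_i\le2+|I|/m_i\qquad(i\ge1).\tag{5}$$
Call a set $S\subset c_{00}$ *rich* if, for every $N$, it contains a non-zero $x$ with $\min\operatorname{supp}x>N$ and $\|x\|_{(N)}\le1$.

**Lemma 2.** *Let $m=m_j$ and $n=m_{j+1}$.*

*(a) Every rich set contains a rapid sequence of length $n$.*

*(b) Every rapid sequence of length $n$ satisfies $\|\sum_kx_k\|_{(m)}\le2n/m$.*

*(c) If in addition $|x_I|_j\le3+|I|/m^3$ for all $I$, then $\|\sum_kx_k\|\le2n/m^3$.*

*Proof.* (a) Given $x_1,\dots,x_{k-1}$, choose $p_k$ with $m_{p_k}\ge n\|x_l\|_{\ell_1}$ for all $l<k$. Then choose $x_k$ in the rich set, supported after its predecessors, with $\|x_k\|_{(m_{p_k})}\le1$.

Let $l<k$. By (2), $|x_k|_i\le1/m_i$ if $i<p_k$, and $|x_l|_i\le1/n$ if $i\ge p_k$. So $l$ and $k$ cannot both be exceptional for the same $i$.

(b), (c) We have $|x_I|_0\le1$. For $i>j$, (5) gives $|x_I|_i\le3$. For $1\le i<j$, (2) gives $|x_I|_i\le\frac12\|x_I\|_{(m)}$. The remaining index $i=j$ is covered by (5) in case (b), and by the extra hypothesis in case (c). So Lemma 1 applies with $\delta=m^{-1}$ and $\delta=m^{-3}$, respectively. ∎

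**Proof that $X$ is reflexive.** By (2), for even $j$, a sum of $m_{j+1}$ successive vectors of norm at least $\varepsilon$ has norm at least $\varepsilon m_{j+1}/m_j$. This tends to infinity with $j$, so the basis is boundedly complete.

Suppose that the basis is not shrinking. Then there are a norm-one $\varphi\in X^*$, an $\varepsilon>0$ and a normalized block sequence $(u_k)$ with $\varphi(u_k)\ge\varepsilon$ for all $k$. By (4) with $A=0$ and $B=1$, any sum $u$ of $N$ of the $u_k$ has $\|u\|_{(N)}\le3N$. Hence $\{x\in c_{00}:\varphi(x)\ge\varepsilon/3\}$ is rich. Lemma 2(a),(b) now gives $\varepsilon/3\le2/m_j$ for every $j$, which is false. By James's theorem, $X$ is reflexive. ∎

**Lemma 3 (exact vectors).** *For every even $j\ge2$, every block subspace $Y$ contains a vector $x\in c_{00}$ with $|x|_j\ge\frac14$ and*
$$\|x\|\le1,\qquad |x|_i\le\max\{1/m_i,\,1/m_j\}\quad(i\ge1,\ i\ne j).\tag{6}$$

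*Proof.* We first show that $S=\{x\in Y\cap c_{00}:\|x\|\ge\frac12\}$ is rich. If not, there is an $N$ such that $\|x\|\le\frac12\|x\|_{(N)}$ for all $x\in Y\cap c_{00}$ supported after $N$. Choose an even $i$ with $m_i\ge N$, and take $m_{i+1}$ successive unit vectors of $Y$ supported after $N$. Their sum has norm at most $2m_{i+1}/m_i^3$ by Lemma 1, and at least $m_{i+1}/m_i$ by (2). This is a contradiction.

Now let $m=m_j$ and $n=m_{j+1}$. Take a rapid sequence $x_1<\dots<x_n$ in $S$ and put $x=\frac m{2n}\sum_kx_k$. By (2),
$$|x|_j\ge\frac1{2n}\sum_k\|x_k\|\ge\frac14 .$$
Lemma 2(b) gives $\|x\|_{(m)}\le1$. Hence $\|x\|\le1$, and $|x|_i\le1/m_i$ for $1\le i<j$ by (2). For $i>j$, (5) gives $|x|_i\le3m/(2n)\le1/m$. ∎

## 4. Alternating sums

A multiplier with small entries can have operator norm of order one. So for arbitrary $f\in K$ we cannot replace $f(ax)$ by $a(s)f(x)$, even if $a$ stays close to $a(s)$ on the support of $x$. The next lemma shows that we can do so for a well-chosen $f$, simultaneously for all $a\in\mathcal M$.

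**Lemma 4.** *Let $x$ be supported in an interval $E$, with $|x|_i>0$. Let $s\in E$ and $m\in\mathbb N$. There is an $f\in K_i$, supported in $E$, such that $f(x)\ge|x|_i/(2m)$ and*
$$|f(ax)-a(s)f(x)|\le2\Big(\operatorname{osc}_E(a)+\frac1m\Big)f(x)\qquad\text{for all }a\in\mathcal M.\tag{7}$$

*Proof.* Let
$$G=\{m^{-1}Ebg:\ b\in\mathcal M_m,\ g\in K_i\},\qquad\gamma=\sup_{g\in G}g(x).$$
Since $m^{-1}\mathcal M_m\subset\mathcal M$, we have $G\subset K_i$. Since $1\in\mathcal M_m$, we have $\gamma\ge|x|_i/m$. Choose $f\in G$ with $f(x)\ge\gamma/2$. The set $\mathcal M_m$ is symmetric and closed under products, so $\pm bf\in G$ for all $b\in\mathcal M_m$. Therefore
$$|f(bx)|\le\gamma\le2f(x)\qquad(b\in\mathcal M_m).\tag{8}$$

Given $a\in\mathcal M$, let $b$ equal $a-a(s)$ on $E$, and extend it to each side of $E$ by its value at the nearer endpoint. Then $\|b\|_\infty\le\operatorname{osc}_E(a)$. Also $\operatorname{osc}_F(b)=\operatorname{osc}_{F\cap E}(a)$ for every interval $F$, so $[b]\le[a]\le1$. The number $\rho=\operatorname{osc}_E(a)+1/m$ is rational, and hence $b/\rho\in\mathcal M_m$. Since $bx=ax-a(s)x$, applying (8) to $b/\rho$ gives (7). ∎

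The factor $1/m$ lost in $f(x)$ is harmless, because it enters both the lower and the upper estimate in the next proof.

**Proposition 5.** *Let $j$ be odd, $m=m_j$ and $n=m_{j+1}$. For any block subspaces $Y,Z$ there is a block sequence $x_1<\dots<x_n$ such that the vectors*
$$y=\sum_{k\text{ even}}x_k,\qquad z=\sum_{k\text{ odd}}x_k$$
*satisfy $y\in Y$, $z\in Z$ and $\|y-z\|\le\frac{32}m\|y\|$.*

*Proof.* **Construction.** We choose $x_k$ and $f_k$ recursively. Put $i_k=\sigma_j(f_1,\dots,f_{k-1})$. By Lemma 3 with index $i_k$, choose $x_k$ supported after its predecessors, in $Y$ if $k$ is even and in $Z$ if $k$ is odd. Let $E_k$ be the smallest interval containing its support, and let $s_k=\min E_k$. Lemma 4 gives an $f_k\in K_{i_k}$, supported in $E_k$, that satisfies (7) and $f_k(x_k)\ge1/(8m)$. Multiply $x_k$ by a number in $(0,1]$ so that
$$f_k(x_k)=\frac1{8m}.$$
This preserves (6) and (7).

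The sequence $(f_k)$ is $j$-special, so $m^{-1}\sum_kf_k\in K_j$. Evaluating this functional at $y$ gives
$$\|y\|\ge\frac n{16m^2}.\tag{9}$$

Put $v_k=(-1)^kx_k$. The indices $i_k$ are distinct, and every value $i$ of $\sigma_j$ has $m_i\ge2^n\ge n^2$. So (6) shows that $(v_k)$ is rapid. It now suffices to prove that
$$|v_I|_j\le3+|I|/m^3\quad\text{for all }I.\tag{10}$$
Indeed, Lemma 2(c) then gives $\|y-z\|\le2n/m^3$, and the proposition follows from (9).

**Using the coding.** Let $h=m^{-1}Ea(g_1+\dots+g_n)\in K_j$, where $(g_l)$ is $j$-special, $E$ is an interval and $a\in\mathcal M$. Let $r\in\{0,\dots,n\}$ be maximal such that $g_k=f_k$ for all $k\le r$. Expand
$$m\,h(v_I)=\sum_{k\in I}\sum_{l=1}^n(-1)^k(Eag_l)(x_k).$$
The functional $Eag_l$ belongs to $K_{\sigma_j(g_1,\dots,g_{l-1})}$. Since $\sigma_j$ is injective, this index equals $i_k$ only if $l=k\le r+1$. By (6), every other term has modulus at most $n^{-2}$, so these other terms contribute at most $1$ in total.

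Among the terms with $l=k\le r+1$, set aside the one with $k=r+1$, and the at most two for which $E_k$ meets $E$ without being contained in it. Each of these has modulus at most $1$. Terms with $E_k\cap E=\emptyset$ vanish. The remaining indices form the interval $J=\{k\in I:k\le r,\ E_k\subset E\}$. Thus
$$m|h(v_I)|\le4+\Big|\sum_{k\in J}(-1)^kf_k(ax_k)\Big|.\tag{11}$$

**Cancellation.** Put $w=m+|J|/m$. Since $[a]\le1$, (1) gives
$$\sum_{k\in J}\operatorname{osc}_{E_k}(a)\le w,\qquad\Big|\sum_{k\in J}(-1)^ka(s_k)\Big|\le1+w.$$
For the second inequality, split $J$ into consecutive pairs $\{k,k+1\}$ and at most one leftover index, and apply (1) to the corresponding intervals $[s_k,s_{k+1}]$. Now (7) yields
$$\Big|\sum_{k\in J}(-1)^kf_k(ax_k)\Big|\le\frac1{8m}\Big(1+3w+\frac{2|J|}m\Big)=\frac{1+3m}{8m}+\frac{5|J|}{8m^2}\le1+\frac{|I|}{m^2}.$$
By (11), $|h(v_I)|\le5/m+|I|/m^3$. This proves (10). ∎

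## 5. Proof of the theorem

Reflexivity was proved in Section 3. To pass from block subspaces to arbitrary subspaces we use the standard gliding hump argument, in the following form.

> $(*)$ For every subspace $Z$ and every $\varepsilon>0$ there are a block subspace $U$ and a compact operator $T:U\to X$ such that $\|T\|\le\varepsilon$ and $u+Tu\in Z$ for all $u\in U$.

Indeed, $Z$ contains unit vectors supported arbitrarily far out. So there are a normalized block sequence $(u_k)$ and vectors $z_k\in Z$ with $\sum_k\|z_k-u_k\|\le\varepsilon$. Let $U$ be the closed span of the $u_k$, and put $Tu_k=z_k-u_k$. The coefficient functionals of $(u_k)$ have norm one by bimonotonicity, so $T$ is as required.

**$X$ is HI.** Let $Y,Z$ be subspaces and let $0<\varepsilon<1$. Apply $(*)$ to each of them. Proposition 5, with $32/m_j\le\varepsilon$, gives vectors $u,v$ in the two resulting block subspaces with $\|u\|=1$ and $\|u-v\|\le\varepsilon$. Their perturbations $y\in Y$ and $z\in Z$ satisfy $\|y\|\ge1-\varepsilon$ and $\|y-z\|\le4\varepsilon$. Therefore
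$$\inf\{\|y-z\|:\ y\in Y,\ \|y\|=1,\ z\in Z\}=0,\tag{12}$$
so $Y$ and $Z$ do not form a topological direct sum.

**The operators.** Fix a subspace $Z$, and take $U$ and $T$ from $(*)$. For $j=1,3,5,\dots$ in turn, apply Proposition 5 with both block subspaces equal to a tail of $U$ that lies after all vectors already chosen.

Call the resulting vectors $y_j$ and $z_j$, and scale them so that $u_j=y_j-z_j$ has norm one. Then $\|y_j\|\ge m_j/32$. Let $A_j$ be the union of the intervals $E_k$, with $k$ even, from this application. The sets $A_j$ are successive, each is a union of $m_{j+1}/2$ intervals, and
$$A_ju_j=y_j,\qquad A_iu_j=0\quad(i\ne j).$$
Index $\ell_\infty$ by the odd integers. For $\lambda\in\ell_\infty$, let $D_\lambda$ be multiplication by the sequence
$$d_\lambda=\sum_{j\text{ odd}}\frac{\lambda_j}{m_j}A_j\ \in c_0 .$$

**Upper bound.** Suppose that $\|\lambda\|_\infty\le1$. The indicator of $A_j$ has at most $m_{j+1}$ jumps. So for all intervals $F_1<\dots<F_r$ and every $i\ge1$,
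$$\sum_{k=1}^r\operatorname{osc}_{F_k}(d_\lambda)\le\sum_j\frac{\min\{m_{j+1},r\}}{m_j}\le\sum_{j<i}\frac{m_i}{m_j}+\sum_{j\ge i}\frac r{m_j}\le m_i+\frac{2r}{m_i}.$$
Thus $[d_\lambda]\le2$. By (3) and homogeneity, $\|D_\lambda\|\le3\|\lambda\|_\infty$ for all $\lambda$.

**Lower bound and non-compactness.** We have $D_\lambda u_j=\lambda_jy_j/m_j$, so
$$\|D_\lambda u_j\|\ge|\lambda_j|/32 .$$
Hence $\|D_\lambda\|\ge\|\lambda\|_\infty/32$.

If $\lambda\notin c_0$, the successive vectors $D_\lambda u_j$ have a subsequence with norms bounded away from zero. That subsequence is separated, so $D_\lambda|_U$ is not compact. Since $T$ is compact, the map $u\mapsto D_\lambda(u+Tu)$ is not compact either. It factors through $D_\lambda|_Z$, which is therefore not compact.

**Strict singularity.** This is the standard argument (compare [AT, Proposition 1.2]). Suppose that $\|D_\lambda y\|\ge\eta\|y\|$ on a subspace $Y$, with $\eta>0$. Since $d_\lambda\in c_0$, there is an infinite set $L$ with $\sum_{t\in L}|d_\lambda(t)|\le\eta/2$. Then $D_\lambda$ has norm at most $\eta/2$ on $W=\overline{\operatorname{span}}\{e_t:t\in L\}$. For every unit vector $y\in Y$ and every $w\in W$,
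$$\eta\le\|D_\lambda y\|\le\|D_\lambda\|\,\|y-w\|+\tfrac\eta2\,(1+\|y-w\|).$$
By (12), $\|y-w\|$ can be made arbitrarily small, which is a contradiction. So $D_\lambda$ is strictly singular.

This proves the final assertion of the theorem. Statement 2 follows by taking $\lambda=(1,1,\dots)$, and statement 3 follows from the two-sided norm estimate. ∎
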